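\documentclass[11pt]{report}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{chapter}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\epi}[2]{\begin{quote}#1\begin{flushright}$\sim$ #2\end{flushright}\end{quote}}

\title{Sharp Bounds for the Variation of\\ Eigenvalues and Polynomial Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find sharp constants in the classical bounds on how far eigenvalues and polynomial roots can move under a perturbation. Movement is measured by the optimal matching distance $d$. There are three groups of results.

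1. For all sufficiently large $n$, any two complex $n\times n$ matrices of spectral norm at most $M$ satisfy
\[
d(A,B)\le (2M)^{1-1/n}\,\|A-B\|^{1/n}.
\]
The constant $1$ in front is optimal, and replaces Krause's $16/(3\sqrt3)\approx3.08$. For every $n$, the inequality holds with constant $2^{1/6}<1.123$, and with constant $1$ if $A-B$ is measured in the Frobenius norm.

2. For every degree $n$, the best constant in Ostrowski's inequality for the roots of monic polynomials is
\[
\binom{n-1}{\lfloor (n-1)/2\rfloor}^{1/n}.
\]
Hence the best constant valid in all degrees is $2$.

3. We find the exact constant for small perturbations of matrices in every order, and show that the constant tends to $1$ uniformly over all operator norms.

The method resembles Mehta's use of the Schur form, which bounds the flow across a cut of a nonsymmetric matrix from below in terms of an eigenvalue gap.
\end{abstract}

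\tableofcontents

\chapter{Introduction}
\epi{The least initial deviation from the truth is multiplied later a thousandfold.}{Aristotle, \emph{On the Heavens}}

\section{On the continuity of spectra}

The eigenvalues of a matrix depend continuously on its entries. For Hermitian matrices they move by no more than the norm of the perturbation. In general they move much further: an entry $\delta$ in the corner of a nilpotent $n\times n$ Jordan block moves every eigenvalue by $|\delta|^{1/n}$. The exponent $1/n$ has been known to be the worst possible since the work of Ostrowski \cite{Ost40,Ost57}. Our subject is the constant that goes with it.

If $A$ and $B$ have eigenvalues $\alpha_1,\dots,\alpha_n$ and $\beta_1,\dots,\beta_n$, listed with multiplicity, their \emph{matching distance} is
\[
d(A,B)=\min_{\pi\in S_n}\max_i|\alpha_i-\beta_{\pi(i)}|.
\]
We write $\|\cdot\|$ for the spectral norm and put $M=\max\{\|A\|,\|B\|\}$.

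\section{Elsner's inequality and the matching distance}

Elsner \cite{Els85} proved that every eigenvalue of $B$ is within
\begin{equation}\label{eq:elsner}
(\|A\|+\|B\|)^{1-1/n}\|A-B\|^{1/n}
\end{equation}
of \emph{some} eigenvalue of $A$. This is sharp, but it does not pair the two spectra, since many eigenvalues of $B$ could be near the same eigenvalue of $A$. Let $c_n$ be the least constant such that
\[
d(A,B)\le c_n\,(2M)^{1-1/n}\|A-B\|^{1/n}
\]
for all complex $n\times n$ matrices. The pair $A=I$, $B=-I$ shows that $c_n\ge1$.

\begin{center}
\textbf{Question 1.} What is $c_n$? Does it cost anything to match the eigenvalues?
\end{center}

Ostrowski's continuity argument, applied to \eqref{eq:elsner}, gives $c_n\le 2n-1$. Friedland \cite{Fri82} conjectured that a constant independent of $n$ suffices, and Phillips \cite{Phi90} proved this with the constant $8$. Bhatia, Elsner and Krause \cite{BEK90} lowered it to $4$, and Krause \cite{Kra94} to $16/(3\sqrt3)\approx3.08$. To our knowledge this has remained the best constant valid in all orders. Szehr and M\"uller-Hermes \cite{SMH15} improved on it for sufficiently close matrices by working in the hyperbolic metric. These proofs follow an eigenvalue along the segment from $A$ to $B$, and those that give a bounded constant apply a Chebyshev-type estimate to the resulting curve. See \cite[Chapter VIII]{Bha97} for an account.

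\section{Generalization of Elsner's inequality}

Our main theorem answers Question 1 in all but finitely many orders.

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ such that $c_n=1$ for all $n\ge n_0$. That is, for $n\ge n_0$ and all complex $n\times n$ matrices $A,B$,
\[
d(A,B)\le(2M)^{1-1/n}\|A-B\|^{1/n}.
\]
\end{theorem}

We do not compute $n_0$, and we do not determine $c_n$ exactly for $3\le n<n_0$. The next theorem holds in every order and confines these remaining constants to a short interval. Here $\sigma_1\ge\sigma_2\ge\cdots$ denote singular values.

\begin{theorem}\label{thm:frob}
For every $n$ and all complex $n\times n$ matrices $A,B$,
\[
d(A,B)^n\le(\|A\|+\|B\|)^{n-1}\Big(\sum_{i\le\lceil n/2\rceil}\sigma_i(A-B)^2\Big)^{1/2}
\le(\|A\|+\|B\|)^{n-1}\|A-B\|_F .
\]
Consequently $1\le c_n\le\lceil n/2\rceil^{1/(2n)}\le2^{1/6}<1.123$.
\end{theorem}

The approach shares its use of the Schur form with Mehta's quantitative Perron--Frobenius theorem \cite{Meh23}, which builds on joint work with Schulman \cite{MS20}. That theorem bounds the flow across any cut of a nonnegative matrix from below in terms of its eigenvalue gap, although no variational principle is available. Its proof passes to a matrix of norm one, takes the Schur form, and controls entries level by level, according to their distance from the diagonal. Nonnormality is then paid for by the number of levels, and no condition number appears. The same thesis uses the Schur form for a one-sided perturbation bound, as Henrici \cite{Hen62} had done, but does not consider matchings.

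We work with a different cut. If the spectra cannot be matched closely, Hall's theorem gives $k$ eigenvalues of $A$ and $l$ eigenvalues of $B$, with $k+l=n+1$, that are separated by a gap. The flow across this cut is a $k\times l$ block of $A-B$, which is the image of a matrix of norm one under a Sylvester operator. For normal matrices this reduction is due to Bhatia, Davis and McIntosh \cite{BDM83}. In our case the Sylvester operator is not normal and has dimension $kl$. In Schur coordinates, however, it has only $k+l-1=n$ levels, and we show that each level costs a single factor of the gap. This gives Theorem \ref{thm:frob}. Theorem \ref{thm:main} requires a finer study of the same recursion.

\section{Roots of polynomials and extremal constructions}

Let $f=z^n+\sum_{j=1}^na_jz^{n-j}$ and $g=z^n+\sum_{j=1}^nb_jz^{n-j}$, and let $d(f,g)$ be the matching distance between their roots. All the roots have modulus at most $\gamma=2\max_j\max\{|a_j|^{1/j},|b_j|^{1/j}\}$. Ostrowski \cite{Ost40} proved that
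\begin{equation}\label{eq:ost}
d(f,g)\le c\,\Big(\sum_{j=1}^n|a_j-b_j|\gamma^{n-j}\Big)^{1/n}
\end{equation}
with $c=2n-1$. Bhatia, Elsner and Krause \cite{BEK90} obtained $c=4$, and showed that no constant below $2$ works in all degrees. Krause \cite{Kra94} obtained $c=16/(3\sqrt3)$.

\begin{center}
\textbf{Question 2.} What is the best constant in Ostrowski's inequality?
\end{center}

We answer this in every degree. Put $\Gamma_n=\binom{n-1}{\lfloor(n-1)/2\rfloor}$.

\begin{theorem}\label{thm:poly}
If all roots of $f$ and $g$ have modulus at most $R$, then
\[
d(f,g)^n\le\Gamma_n\sum_{j=1}^n|a_j-b_j|R^{n-j}.
\]
For every $n$, equality is attained by two polynomials that differ only in their constant terms. Hence the best constant in \eqref{eq:ost} in degree $n$ is $\Gamma_n^{1/n}$, and the best constant valid in all degrees is $2$.
\end{theorem}

\section{Small perturbations and other norms}

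The same binomial coefficient governs small perturbations of matrices.

\begin{theorem}\label{thm:local}
For every $n\ge2$,
\[
\lim_{\delta\to0}\ \sup_{0<\|A-B\|\le\delta M}\ \frac{d(A,B)^n}{M^{n-1}\|A-B\|}=\Gamma_n .
\]
\end{theorem}

This explains why the answer is $2$ for polynomials and $1$ for matrices. The factor $\Gamma_n\le2^{n-1}$ is already contained in the term $(2M)^{n-1}$. Finally, the limiting constant $1$ does not depend on Euclidean geometry.

\begin{theorem}\label{thm:norms}
For the operator norm $\|\cdot\|_*$ induced by any norm on $\C^n$,
\[
d(A,B)^n\le2(n+1)^{5/2}(\|A\|_*+\|B\|_*)^{n-1}\|A-B\|_* .
\]
\end{theorem}

Chapter \ref{ch:prelim} reduces the matrix problem to Sylvester operators. Theorems \ref{thm:main} and \ref{thm:frob} are proved in Chapter \ref{ch:main}, Theorem \ref{thm:poly} in Chapter \ref{ch:poly}, and Theorems \ref{thm:local} and \ref{thm:norms} in Chapter \ref{ch:ext}.

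\chapter{Preliminaries -- Matchings, Cuts, and Sylvester Operators}\label{ch:prelim}
\epi{Nature never makes leaps.}{Leibniz, \emph{New Essays on Human Understanding}}

A \emph{contraction} is a matrix of spectral norm at most $1$. The singular values of an invertible contraction $T$ are at most $1$ and have product $|\det T|$, so
\begin{equation}\label{eq:det}
\|T^{-1}\|\le1/|\det T|.
\end{equation}
The eigenvalues in a Schur form may be placed in any prescribed order. Constants in $O(\cdot)$ are absolute unless a subscript says otherwise.

\begin{lemma}[Cuts]\label{lem:hall}
If two lists $(\alpha_i)$, $(\beta_j)$ of length $n$ have matching distance $d$, there are nonempty index sets $\mathcal I,\mathcal J$ with $|\mathcal I|+|\mathcal J|=n+1$ and $|\alpha_i-\beta_j|\ge d$ for all $i\in\mathcal I$, $j\in\mathcal J$.
\end{lemma}

\begin{proof}
Join $i$ to $j$ if $|\alpha_i-\beta_j|<d$. This bipartite graph has no perfect matching. By Hall's theorem some set $\mathcal I$ has fewer than $|\mathcal I|$ neighbours. Let $\mathcal J$ consist of $n+1-|\mathcal I|$ non-neighbours.
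\end{proof}

\begin{definition}[Gap and Sylvester operator]
Let $P\in\C^{k\times k}$ and $Q\in\C^{l\times l}$ have eigenvalues $x_i$ and $y_j$. Their \emph{gap} is $\Delta(P,Q)=\min_{i,j}|x_i-y_j|$. Their \emph{Sylvester operator} is
\[
S(Z)=PZ-ZQ,\qquad Z\in\C^{k\times l}.
\]
When the gap is positive, $S$ is invertible. We write $\kappa(P,Q)$ for the norm of $S^{-1}$ when $\C^{k\times l}$ carries the spectral norm, and $\kappa_F(P,Q)$ when it carries the Frobenius norm.
\end{definition}

These quantities are unchanged by unitary similarities of $P$ and of $Q$, by multiplying both matrices by the same unimodular scalar, and by replacing $(P,Q)$ with $(Q^T,P^T)$. We therefore always take $P$ lower triangular and $Q$ upper triangular, so that
\begin{equation}\label{eq:entries}
S(Z)_{ij}=(x_i-y_j)Z_{ij}+\sum_{i'<i}P_{ii'}Z_{i'j}-\sum_{j'<j}Z_{ij'}Q_{j'j}.
\end{equation}
We call $i+j-1$ the \emph{level} of the entry $(i,j)$.

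\begin{lemma}[Flow across a cut]\label{lem:reduce}
Let $A,B\in\C^{n\times n}$. There are $P,Q$ of orders $k,l$ with
\[
k+l=n+1,\quad\|P\|\le\|A\|,\quad\|Q\|\le\|B\|,\quad\Delta(P,Q)\ge d(A,B),
\]
and a matrix $Z$ with $\|Z\|=1$ and $S(Z)=W_1^*(A-B)W_2$, where $W_1$ and $W_2$ have orthonormal columns.
\end{lemma}

\begin{proof}
Take $\mathcal I,\mathcal J$ from Lemma \ref{lem:hall}, of sizes $k,l$. Schur forms of $A^*$ and $B$ with these eigenvalues first give $W_1^*A=PW_1^*$ and $BW_2=W_2Q$, where $P$ and $Q$ carry the chosen eigenvalues. Put $Z=W_1^*W_2$. Then $PZ-ZQ=W_1^*(A-B)W_2$. Since $k+l>n$, the ranges of $W_1$ and $W_2$ share a unit vector, so $\|Z\|=1$.
\end{proof}

We also use Rosenblum's integral formula \cite{Ros56} on a vertical line.

\begin{lemma}\label{lem:line}
If $\re y_j<c<\re x_i$ for all $i,j$, then $\kappa(P,Q)$ and $\kappa_F(P,Q)$ are both at most
\[
\frac1{2\pi}\int_{-\infty}^\infty\|(P-\zeta)^{-1}\|\,\|(Q-\zeta)^{-1}\|\,d\eta,\qquad\zeta=c+\mathrm i\eta .
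\]
\end{lemma}

\begin{proof}
The operator $S$ maps $(P-\zeta)^{-1}C(\zeta-Q)^{-1}$ to $C(\zeta-Q)^{-1}+(P-\zeta)^{-1}C$. The principal value integral of each of the last two terms is $\pi C$. Thus
\[
S^{-1}(C)=\frac1{2\pi}\int(P-\zeta)^{-1}C(\zeta-Q)^{-1}\,d\eta.\qedhere
\]
\end{proof}

\chapter{Generalizations of Elsner's Inequality}\label{ch:main}
\epi{To divide each of the difficulties under examination into as many parts as possible.}{Descartes, \emph{Discourse on the Method}}

By Lemma \ref{lem:reduce}, it is enough to bound $S^{-1}$ in terms of the gap. We do so first in the Frobenius norm, where the argument is short, and then in the spectral norm. Throughout the chapter $n=k+l-1$.

\section{The Frobenius norm -- one factor of the gap per level}

The central lemma says that the norm of the inverse of a contraction is submultiplicative over its levels. It can be read off from the description of triangular contractions by Sz.-Nagy and Foia\c s \cite{SNF67}. We give a direct proof.

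\begin{lemma}[Submultiplicativity over levels]\label{lem:levels}
Let $T$ be a contraction that is block lower triangular with respect to an orthogonal decomposition, with invertible diagonal blocks $T_1,\dots,T_n$ of any sizes. Then
\[
\|T^{-1}\|\le\prod_{i=1}^n\|T_i^{-1}\|.
\]
\end{lemma}

\begin{proof}
Leading blocks of $T$ are contractions, so by induction we may assume $n=2$. Let $X$ be the off-diagonal block, and let $p=\|T_1^{-1}\|\ge1$ and $q=\|T_2^{-1}\|\ge1$. Suppose $T(z_1,z_2)=(c_1,c_2)$. Put
\[
w=T_2^{-1}Xz_1,\qquad h^2=\|z_1\|^2-\|c_1\|^2\le(p^2-1)\|c_1\|^2 .
\]
For $\tau\ge0$, the contraction $T$ maps $(z_1,\tau w)$ to $(c_1,(1+\tau)T_2w)$. Therefore
\[
\big((1+\tau)^2q^{-2}-\tau^2\big)\|w\|^2\le h^2 .
\]
Take $\tau=1/(q^2-1)$, or let $\tau\to\infty$ if $q=1$. This gives $\|w\|^2\le(q^2-1)h^2$. Since $z_2=T_2^{-1}c_2-w$, we have entrywise
\[
\begin{pmatrix}\|z_1\|\\ \|z_2\|\end{pmatrix}\le
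\begin{pmatrix}p&0\\ \sqrt{(p^2-1)(q^2-1)}&q\end{pmatrix}
\begin{pmatrix}\|c_1\|\\ \|c_2\|\end{pmatrix}.
\]
The $2\times2$ matrix has determinant $pq$ and squared Frobenius norm $p^2q^2+1$. Its singular values are therefore $pq$ and $1$.
\end{proof}

\begin{lemma}\label{lem:sepF}
If $\Delta(P,Q)\ge\Delta>0$, then $\kappa_F(P,Q)\le(\|P\|+\|Q\|)^{n-1}/\Delta^n$.
\end{lemma}

\begin{proof}
Let $\sigma=\|P\|+\|Q\|$. Then $S/\sigma$ is a contraction for the Frobenius norm. By \eqref{eq:entries} it is block lower triangular with respect to the $n$ levels. Each diagonal block is a diagonal matrix whose entries have modulus at least $\Delta/\sigma$. Apply Lemma \ref{lem:levels}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frob}]
Assume $d=d(A,B)>0$. Lemmas \ref{lem:reduce} and \ref{lem:sepF} give
\[
1\le\|Z\|_F\le(\|A\|+\|B\|)^{n-1}d^{-n}\,\|W_1^*(A-B)W_2\|_F .
\]
The last matrix has rank at most $\min(k,l)\le m:=\lceil n/2\rceil$, and its singular values are bounded by the corresponding ones of $A-B$. This proves the stated inequality, and hence $c_n\le m^{1/(2n)}$. Finally $m^3\le2^{2m-1}\le2^n$, so $m^{1/(2n)}\le2^{1/6}$.
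\end{proof}

\section{The spectral norm -- statement and overview}

Passing from the Frobenius norm to the spectral norm cost a factor $\sqrt{\min(k,l)}$ above. The rest of the chapter removes it.

\begin{theorem}\label{thm:sep}
There is $n_0$ such that if $n\ge n_0$, $P$ and $Q$ are contractions, and $\Delta(P,Q)\ge2D>0$, then $2\kappa(P,Q)\le D^{-n}$.
\end{theorem}

We may assume $k\ge l$. If $l=1$, the two norms agree and Lemma \ref{lem:sepF} applies. The case $D=1$ follows from $D<1$ by taking a limit. So from now on $P,Q$ are contractions with gap at least $2D$, and
\[
k\ge l\ge2,\qquad0<D<1,\qquad\lambda=1-D^2,\qquad\eps=\ln(1/D),\qquad t=n\eps .
\]
The aim is $2\kappa\le e^t$, where $\kappa=\kappa(P,Q)$.

There are four ranges of parameters. When $n\lambda^2$ is large, we compare $(P,Q)$ level by level with an explicit pair. Otherwise $D$ is near $1$, and the two spectra cluster at opposite points of the unit circle. We then use a line integral if $t$ is large, a series if $t$ is of constant size, and the first term of that series if $t$ is small.

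\section{Triangular contractions}

The next lemma limits how much one coordinate can receive from the earlier ones.

\begin{lemma}\label{lem:defect}
Let $T$ be a lower triangular contraction with diagonal $(x_i)$, and let $s_i=\sqrt{1-|x_i|^2}$. For a vector $z$, the numbers
\[
h_i=\Big(\sum_{j<i}\big(|z_j|^2-|(Tz)_j|^2\big)\Big)^{1/2}
\]
are real, and there are $\xi_i$ with $|\xi_i|\le h_i$ and $(Tz)_i=x_iz_i+s_i\xi_i$. Moreover, if $s_iz_i-\bar x_i\xi_i=a\xi_i+b$, then
\[
h_{i+1}\le\max(1,|a|)\,h_i+|b|.
\]
\end{lemma}

\begin{proof}
Leading blocks of $T$ are contractions, so $h_i$ is real. Let $c=\sum_{j<i}T_{ij}z_j$. Applying the leading $i\times i$ block to $(z_1,\dots,z_{i-1},\tau)$ gives $|c+x_i\tau|^2\le h_i^2+|\tau|^2$ for every $\tau\in\C$.

If $s_i>0$, the choice $\tau=\bar x_ic/s_i^2$ yields $|c|\le s_ih_i$, and we put $\xi_i=c/s_i$. If $s_i=0$, large positive multiples of $\bar x_ic$ show that $c=0$, and we put $\xi_i=0$.

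The map $(z,\xi)\mapsto(x_iz+s_i\xi,\ s_iz-\bar x_i\xi)$ is unitary. Hence
\[
h_{i+1}^2=\big(h_i^2-|\xi_i|^2\big)+|s_iz_i-\bar x_i\xi_i|^2,
\]
and the last assertion is the triangle inequality in $\C^2$.
\end{proof}

We deduce two resolvent bounds. Estimates of this kind appear in \cite{DS06,Sze14}.

\begin{lemma}\label{lem:res}
Let $T$ be a $k\times k$ contraction with eigenvalues $x_i$. Suppose that $L\ge1$, $\delta>0$, and that $|\zeta-x_i|\ge\delta$ and $|1-\bar x_i\zeta|\le L|\zeta-x_i|$ for all $i$. Then:
\begin{enumerate}
\item[(a)] $\|(T-\zeta)^{-1}\|\le2L^k/(1-|\zeta|^2)$ if $|\zeta|<1$;
\item[(b)] $\|(T-\zeta)^{-1}\|\le\delta^{-1}+\delta^{-2}L^{k-1}\sum_i(1-|x_i|^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The matrix $(T-\zeta)(I-\bar\zeta T)^{-1}$ is a contraction whose determinant has modulus at least $L^{-k}$. Its inverse is $(1-|\zeta|^2)(T-\zeta)^{-1}-\bar\zeta I$. Apply \eqref{eq:det}.

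(b) Take $T$ lower triangular, and apply Lemma \ref{lem:defect} to $z=(T-\zeta)^{-1}e_j$. Then $|z_j|\le1/\delta$ and $h_{j+1}\le s_j/\delta$. For $i>j$,
\[
z_i=\frac{s_i\xi_i}{\zeta-x_i},\qquad s_iz_i-\bar x_i\xi_i=\frac{1-\bar x_i\zeta}{\zeta-x_i}\,\xi_i .
\]
So $h_{i+1}\le Lh_i$ and $|z_i|\le s_is_jL^{k-1}/\delta^2$. Bound the diagonal part of the resolvent by $1/\delta$ and the rest by its Frobenius norm.
\end{proof}

\section{Comparison with an explicit pair}

Define a lower triangular matrix $T_k$ by
\begin{equation}\label{eq:model}
(T_kz)_i=Dz_i-\sqrt\lambda\,h^0_i,\qquad h^0_1=0,\qquad h^0_{i+1}=\sqrt\lambda\,z_i+Dh^0_i .
\end{equation}
Each step rotates the pair $(z_i,h_i^0)$. Thus $T_k$ is a contraction, and all its eigenvalues equal $D$. The next two lemmas hold for all $k,l\ge1$.

\begin{lemma}\label{lem:compare}
$\kappa_F(P,Q)\le2\,\kappa_F(T_k,-T_l^T)$.
\end{lemma}

\begin{proof}
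Let $S(Z)=C$. Apply Lemma \ref{lem:defect} to $P$ and each column of $Z$, obtaining $h_{ij},\xi_{ij}$. Apply it also to $Q^T$ and each row of $Z$, obtaining $g_{ij},\chi_{ij}$.

Fix $(i,j)$ and drop the indices. With $s=\sqrt{1-|x|^2}$ and $s'=\sqrt{1-|y|^2}$, we have
\begin{align*}
(x-y)Z&=C-s\xi+s'\chi,\\
(x-y)(sZ-\bar x\xi)&=sC-(1-\bar xy)\xi+ss'\chi,\\
(x-y)(s'Z-\bar y\chi)&=s'C-ss'\xi+(1-x\bar y)\chi .
\end{align*}
Now $s^2+s'^2\le2-|x-y|^2/2\le2\lambda$, so $s,s'\le\sqrt{2\lambda}$ and $ss'\le\lambda$. Also $|1-\bar xy|^2=|x-y|^2+(ss')^2$, so
\[
1\le\frac{|1-\bar xy|}{|x-y|}\le\sqrt{1+\frac{\lambda^2}{4D^2}}=\frac{1+D^2}{2D}.
\]
Lemma \ref{lem:defect} therefore gives
\begin{align*}
2D|Z_{ij}|&\le|C_{ij}|+\sqrt{2\lambda}\,(h_{ij}+g_{ij}),\\
2Dh_{i+1,j}&\le\sqrt{2\lambda}\,|C_{ij}|+(1+D^2)h_{ij}+\lambda g_{ij},\\
2Dg_{i,j+1}&\le\sqrt{2\lambda}\,|C_{ij}|+\lambda h_{ij}+(1+D^2)g_{ij},
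\end{align*}
with $h_{1j}=g_{i1}=0$.

Let $Z^0$ solve $T_kZ^0+Z^0T_l^T=(|C_{ij}|)$. Let $h^0_{ij}$ and $g^0_{ij}$ be the quantities in \eqref{eq:model} for its columns and rows. By \eqref{eq:model}, the arrays $Z^0,h^0,g^0$ satisfy the same three relations as $|Z|,h,g$, but with equality, and with $\sqrt\lambda$ in place of $\sqrt{2\lambda}$. Induction on the level gives $h_{ij}\le\sqrt2\,h^0_{ij}$ and $g_{ij}\le\sqrt2\,g^0_{ij}$. Hence $|Z_{ij}|\le2Z^0_{ij}$ for all $i,j$.
\end{proof}

\begin{lemma}\label{lem:model}
$\kappa_F(T_k,-T_l^T)=O\big(D^{-n}/\sqrt{n\lambda}\big)$.
\end{lemma}

\begin{proof}
Use Lemma \ref{lem:line} with $c=0$. At $\zeta=\mathrm i\eta$, Lemma \ref{lem:res} applies to both matrices with
\[
L(\eta)^2=\max\Big\{1,\ \frac{1+D^2\eta^2}{D^2+\eta^2}\Big\}.
\]
This is nonincreasing in $|\eta|$. For $|\eta|\le1$,
\[
\frac1{D^2L(\eta)^2}=1+\frac{(1-D^4)\eta^2}{D^2(1+D^2\eta^2)}\ge1+\frac{\lambda\eta^2}{D^2}.
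\]
By part (a) and Bernoulli's inequality, the range $|\eta|\le1/2$ contributes at most a constant times
\[
D^{-n-1}\int_{-\infty}^{\infty}\Big(1+\frac{(n+1)\lambda\eta^2}{2D^2}\Big)^{-1}d\eta=O\big(D^{-n}/\sqrt{n\lambda}\big).
\]
For $|\eta|\ge1/2$ we have $1\le L\le D^{-1}(1+\lambda/4)^{-1/2}\le D^{-1}e^{-\lambda/10}$. Part (b), with $\delta=|\eta|$, bounds the integrand by $(1+2n\lambda)^2e^{-n\lambda/10}D^{-n}\eta^{-2}$. The integral of this over $|\eta|\ge1/2$ is also $O(D^{-n}/\sqrt{n\lambda})$.
\end{proof}

\begin{lemma}[Large $n\lambda^2$]\label{lem:range1}
$\kappa=O\big(e^t/(\lambda\sqrt n)\big)$.
\end{lemma}

\begin{proof}
Let $\|C\|\le1$ and $w=\lceil1/\lambda\rceil\le2/\lambda$. Write $C=\sum_{r\ge0}C_r$, where $C_r$ keeps the columns numbered $rw+1,\dots,(r+1)w$ and is zero elsewhere. Then $\|C_r\|_F\le\sqrt w$.

Suppose $rw<l$. The first $rw$ columns of $S^{-1}(C_r)$ vanish. The other columns solve the Sylvester equation for $P$ and the trailing block of $Q$ of order $l-rw$. That pair has $n-rw\ge k\ge n/2$ levels. By Lemmas \ref{lem:compare} and \ref{lem:model},
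\[
\|S^{-1}(C_r)\|_F=O\Big(\frac{D^{-n+rw}\sqrt w}{\sqrt{n\lambda}}\Big).
\]
Since $D^w\le e^{-\lambda w/2}\le e^{-1/2}$, summing over $r$ proves the lemma.
\end{proof}

\section{Nearly antipodal spectra}

In this section $\eps$ is smaller than a suitable absolute constant. Rotate $P$ and $Q$ so that $\min_j|\omega-y_j|$ attains its maximum over $|\omega|=1$ at $\omega=1$. Put
\[
u_i=\frac{1-x_i}{1+x_i},\qquad v_j=\frac{1+y_j}{1-y_j},\qquad
e^\nu=\max_i|1+u_i|,\qquad e^\mu=\max_j|1+v_j| .
\]
The next proof shows in particular that the denominators are nonzero. Since $\re u_i\ge0$ and $\re v_j\ge0$, we have $\mu,\nu\ge0$.

\begin{lemma}\label{lem:position}
We have $u_i=O(\sqrt\eps)$, $v_j=O(\sqrt\mu)$ and $\mu+\nu\le\eps+O(\eps\mu)\le2\eps$.
\end{lemma}

\begin{proof}
Since $1+v_j=2/(1-y_j)$, the maximum used in the rotation is $2e^{-\mu}$. We have $|x_1|\ge2D-1$, so the point $x_1/|x_1|$ is at distance at least $4D-2$ from every $y_j$. Thus $\mu=O(\eps)$. From $1+|v_j|^2\le|1+v_j|^2\le e^{2\mu}$ we get $v_j=O(\sqrt\mu)$. The parallelogram law gives $|x_i+y_j|^2\le4\lambda\le8\eps$. Hence $x_i=1+O(\sqrt\eps)$ and $u_i=O(\sqrt\eps)$.

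Call $j$ \emph{active} if $|1+v_j|=e^\mu$. The active $y_j$ cannot all lie strictly on one side of the real axis, since a small move of $\omega$ to the other side would increase $\min_j|\omega-y_j|$. Also $\im v_j$ has the sign of $\im y_j$. So for each $i$ there is an active $j$ with $\im u_i\cdot\im v_j\le0$.

For this $j$ we have $\re(u_iv_j)\ge0$, and so $|1-u_iv_j|^2\le1+|u_iv_j|^2=1+O(\eps\mu)$. The identity
\[
x_i-y_j=\frac{2(1-u_iv_j)}{(1+u_i)(1+v_j)}
\]
now gives $|1+u_i|e^\mu\le e^{\eps}(1+O(\eps\mu))$, as required.
\end{proof}

\begin{lemma}[Large $t$]\label{lem:range2}
$\kappa\le e^{O(1+n\eps^2)}\,e^t/\sqrt t$.
\end{lemma}

\begin{proof}
We have
\[
1-|x_i|^2=\frac{4\re u_i}{|1+u_i|^2}\le\frac{4(|1+u_i|-1)}{|1+u_i|}\le4\nu,\qquad
\re x_i\ge2e^{-2\nu}-1\ge1-4\nu .
\]
Likewise $1-|y_j|^2\le4\mu$ and $\re y_j\le-1+4\mu$.

Choose $\theta\in[1/2,2]$ with $2\nu\theta\le\mu+\nu$ and $2\mu/\theta\le\mu+\nu$. One may take $\theta=(\mu+\nu)/(2\nu)$ if $\nu>\mu$, $\theta=2\mu/(\mu+\nu)$ if $\mu>\nu$, and $\theta=1$ otherwise. Define $c\in[-1/3,1/3]$ by $\theta=(1+c)/(1-c)$.

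On the line $\zeta=c+\mathrm i\eta$ we have $1-|\zeta|^2\le(1-c^2)(1-\eta^2)_+$ and $|\zeta-x_i|\ge1-c-4\nu$. Therefore
\[
\frac{|1-\bar x_i\zeta|^2}{|\zeta-x_i|^2}=1+\frac{(1-|x_i|^2)(1-|\zeta|^2)}{|\zeta-x_i|^2}
\le1+4\nu\theta(1+O(\eps))(1-\eta^2)_+ .
\]
The same holds for $y_j$, with $\mu/\theta$ in place of $\nu\theta$. So Lemma \ref{lem:res} applies to both $P$ and $Q$ with
\[
L=\exp\big((\eps+O(\eps^2))(1-\eta^2)_+\big).
\]

Now use Lemma \ref{lem:line}. For $|\eta|\le1/2$ we have $1-|\zeta|^2\ge1/2$, and part (a) bounds the integrand by $e^{O(1+n\eps^2)}e^{t(1-\eta^2)}$. For $|\eta|\ge1/2$ we may take $\delta=|\eta|/2$, and part (b) bounds it by $e^{O(1+n\eps^2)}(1+t)^2e^{3t/4}\eta^{-2}$. Integrating gives the claim.
\end{proof}

For the two remaining ranges we use the Cayley transforms
\[
U=(I-P)(I+P)^{-1},\qquad V=(I+Q)(I-Q)^{-1}.
\]
They are triangular, with diagonals $(u_i)$ and $(v_j)$. Since $P$ and $Q$ are contractions, $U+U^*$ and $V+V^*$ are positive semidefinite. As in Smith's iteration \cite{Smi68}, the equation $PZ-ZQ=C$ becomes
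\begin{equation}\label{eq:smith}
Z=UZV+\tfrac12(I+U)C(I+V).
\end{equation}

The next lemma plays the part of the bound on powers of a triangular matrix in \cite{Meh23}. The entrywise estimate that starts its proof is used in a similar way in \cite{DS06}.

\begin{lemma}[Norms of powers]\label{lem:powers}
Let $N$ be the strictly triangular part of $U$, and let $\tau=\sum_i\re u_i\le k(e^\nu-1)$. Then for $r\ge1$,
\[
\|N^r\|\le\frac{(2\tau)^r}{\sqrt2\,r!}.
\]
The same holds for $V$, with $\tau=\sum_j\re v_j\le l(e^\mu-1)$.
\end{lemma}

\begin{proof}
The $2\times2$ principal minors of $U+U^*$ give $|N_{ij}|\le2\sqrt{\re u_i\,\re u_j}$ for $i>j$. Divide $[0,\tau]$ into consecutive intervals $J_i$ of lengths $\re u_i$, ignoring those of length zero. In the basis of their normalized indicator functions, the dominating matrix represents the integral operator whose kernel is $2$ on $\bigcup_{i>j}J_i\times J_j$ and $0$ elsewhere.

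The kernel of the $r$th power of this operator is nonnegative, vanishes for $s<s'$, and is at most $2^r(s-s')^{r-1}/(r-1)!$ for $s>s'$. Taking its $L^2$ norm,
\[
\|N^r\|_F\le\frac{(2\tau)^r}{(r-1)!\sqrt{2r(2r-1)}}\le\frac{(2\tau)^r}{\sqrt2\,r!}.
\]
For $V$, take transposes.
\end{proof}

\begin{lemma}[Moderate $t$]\label{lem:range3}
Along any sequence of triples $(P,Q,D)$ with $n\to\infty$ and $t\to t_*\in(0,\infty)$, we have $\limsup2\kappa<e^{t_*}$.
\end{lemma}

\begin{proof}
Here $\eps\to0$. Pass to a subsequence that attains the upper limit and on which $k\nu\to a$ and $l\mu\to b$. By Cauchy--Schwarz, $(\sqrt{k\nu}+\sqrt{l\mu})^2\le(k+l)(\mu+\nu)$. So Lemma \ref{lem:position} gives
\[
a+b+w\le t_*,\qquad\text{where }w=2\sqrt{ab}.
\]
The diagonals of $U$ and $V$ tend to zero in norm. By Lemma \ref{lem:powers}, for each fixed $r\ge1$,
\[
\limsup\|U^r\|\le p_r:=\frac{(2a)^r}{\sqrt2\,r!},\qquad
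\limsup\|V^r\|\le q_r:=\frac{(2b)^r}{\sqrt2\,r!}.
\]
Also $\|I+U\|^2\le1+\operatorname{tr}(U+U^*)+\|U\|^2$, so $\limsup\|I+U\|^2\le1+2a+2a^2$. The same holds for $V$ with $b$.

Fix $r_0$ with $p_{r_0}q_{r_0}<1/2$. Far enough along the sequence, $\|U^r\|\|V^r\|\le K2^{-r/r_0}$ for all $r$, with one constant $K$. We may therefore iterate \eqref{eq:smith} and take upper limits term by term:
\begin{equation}\label{eq:series}
\limsup2\kappa\le\sqrt{(1+2a+2a^2)(1+2b+2b^2)}+\sum_{r\ge1}(p_r+p_{r+1})(q_r+q_{r+1}).
\end{equation}
If $a=b=0$, the right side is $1<e^{t_*}$. Otherwise its first term is strictly less than $e^{a+b}$.

To bound the sum, put $\sigma=a+b-w\ge0$ and $m_r=w^r/r!+w^{r+1}/(r+1)!$. For $r\ge1$,
\[
(p_r+p_{r+1})(q_r+q_{r+1})
=\frac12\Big(\frac{w^r}{r!}\Big)^2\Big[\Big(1+\frac w{r+1}\Big)^2+\frac{2\sigma}{r+1}\Big]
\le\frac{e^\sigma}2\,m_r^2 .
\]
Since $m_r\le e^w$ and $\sum_{r\ge1}m_r\le2(e^w-1)$, the sum is at most $e^{a+b}(e^w-1)$. So the right side of \eqref{eq:series} is strictly less than $e^{a+b+w}\le e^{t_*}$.
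\end{proof}

\begin{lemma}[Small $t$]\label{lem:range4}
If $t$ is sufficiently small and $n$ is sufficiently large, then $2\kappa\le e^t$. Both thresholds are absolute.
\end{lemma}

\begin{proof}
The matrices $I+U$ and $I+V$ are the inverses of the contractions $(I+P)/2$ and $(I-Q)/2$. By \eqref{eq:det}, their norms are at most $e^{k\nu}$ and $e^{l\mu}$. Put $\rho=\|U\|\|V\|$. If $\rho\le1/2$, then \eqref{eq:smith} gives
\[
2\kappa\le\frac{e^{k\nu+l\mu}}{1-\rho}\le e^{k\nu+l\mu+2\rho}.
\]
We use Lemma \ref{lem:position}, and then $k\ge l\ge2$ and $\mu\le2\eps$, to get
\begin{align*}
t-k\nu-l\mu&\ge(l-1)\eps+(k-l)\mu-O(k\eps\mu)\\
&\ge\frac\eps2+\frac{(k-1)\mu}4-O(k\eps\mu)\ \ge\ \frac{\eps+k\mu}{10}.
\end{align*}
On the other hand, Lemmas \ref{lem:position} and \ref{lem:powers} give $\|U\|=O(\sqrt\eps+k\eps)$ and $\|V\|=O(\sqrt\mu+k\mu)$. Since $k\eps\le t\le1$,
\[
\sqrt{\eps\mu}\le\frac{\eps+k\mu}{\sqrt k},\qquad
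k\eps\sqrt\mu\le\sqrt t\,(\eps+k\mu),\qquad
(\sqrt\eps+k\eps)k\mu\le2\sqrt t\,k\mu .
\]
Thus $\rho=O(k^{-1/2}+\sqrt t)\cdot(\eps+k\mu)$. Recall that $k\ge n/2$ and $\eps+k\mu\le3t$. For large $n$ and small $t$ we get $2\rho\le(\eps+k\mu)/10\le1$, which proves the lemma.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:sep}]
Suppose there is a sequence of triples $(P,Q,D)$ with $n\to\infty$ and $2\kappa>e^t$. By Lemma \ref{lem:range1}, $n\lambda^2$ is bounded along it. Hence $\eps\to0$ and $n\eps^2$ is bounded. By Lemma \ref{lem:range2}, $t$ is bounded, so we may assume that $t\to t_*$. Lemma \ref{lem:range3} excludes $t_*>0$, and Lemma \ref{lem:range4} excludes $t_*=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume $d=d(A,B)>0$, and scale so that $M=1$. Lemma \ref{lem:reduce} and Theorem \ref{thm:sep}, with $D=d/2$, give
\[
1=\|Z\|\le\kappa(P,Q)\,\|A-B\|\le2^{n-1}d^{-n}\|A-B\| .
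\]
So $c_n\le1$. The pair $A=I$, $B=-I$ gives equality.
\end{proof}

\chapter{Roots of Polynomials and Extremal Constructions}\label{ch:poly}
\epi{Examples are thus the go-cart of judgment.}{Kant, \emph{Critique of Pure Reason}}

For polynomials we use the same cut. The induction over levels now reduces to Pascal's rule, and it loses nothing.

\section{The upper bound}

Let $X$ and $Y$ be multisets of $k$ and $l$ points in the disc $|z|\le R$, with $|x-y|\ge d>0$ for all $x\in X$ and $y\in Y$. Put $p(z)=\prod_{x\in X}(z-x)$ and $q(z)=\prod_{y\in Y}(z-y)$. For $0\le s\le k+l-2$, let $E_s(X,Y)$ be the sum of the residues of $z^s/(pq)$ at the distinct points of $Y$.

This sum is zero if $Y$ is empty. It is also zero if $X$ is empty, because the function is $O(|z|^{-2})$ at infinity.

\begin{lemma}\label{lem:pascal}
For $k,l\ge1$ and $0\le s\le k+l-2$,
\[
|E_s(X,Y)|\le\binom{k+l-2}{k-1}\frac{R^s}{d^{k+l-1}} .
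\]
\end{lemma}

\begin{proof}
We use induction on $k+l$. If $k=l=1$, then $E_0=1/(y-x)$. Otherwise pick $x\in X$ and $y\in Y$, and obtain $X'$ and $Y'$ by deleting one copy of each. The identities
\[
x-y=(z-y)-(z-x),\qquad(x-y)z=x(z-y)-y(z-x)
\]
give
\begin{align*}
(x-y)E_0(X,Y)&=E_0(X,Y')-E_0(X',Y),\\
(x-y)E_s(X,Y)&=xE_{s-1}(X,Y')-yE_{s-1}(X',Y)\qquad(s\ge1).
\end{align*}
All the indices on the right are in the allowed range. The claim follows from the induction hypothesis and Pascal's rule.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{thm:poly}]
Assume $d=d(f,g)>0$. Lemma \ref{lem:hall} gives $X$ and $Y$ as above, with $k+l=n+1$, $p\mid f$ and $q\mid g$. The function $f/(pq)$ has poles only in $Y$ and behaves like $1/z$ at infinity, so its residues in $Y$ sum to $1$. The function $g/(pq)$ has no poles in $Y$. Subtracting,
\[
1=\sum_{j=1}^n(a_j-b_j)E_{n-j}(X,Y).
\]
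Apply Lemma \ref{lem:pascal} and $\binom{n-1}{k-1}\le\Gamma_n$.
\end{proof}

\section{The extremal pairs}

Equality occurs when each side of the cut is a single multiple root. We do not claim this type of example as new; the lower bound $2$ that it yields is due to \cite{BEK90}.

\begin{construction}\label{con:pair}
Let $k=\lfloor(n-1)/2\rfloor+1$, $l=n+1-k$ and $d>0$. Put
\[
f(z)=n\int_0^zw^{k-1}(w-d)^{l-1}\,dw,\qquad g(z)=f(z)-f(d).
\]
\end{construction}

For example, $n=3$ and $d=2$ give $f=z^2(z-3)$ and $g=f+4=(z-2)^2(z+1)$. Here $d(f,g)^3=8=\Gamma_3\cdot4$.

\begin{lemma}\label{lem:pair}
These polynomials are monic of degree $n$, with $d(f,g)=d$ and $|f-g|=d^n/\Gamma_n$.
\end{lemma}

\begin{proof}
The integrand is monic of degree $n-1$, so $f$ and $g$ are monic of degree $n$. The beta integral gives
\[
|f(d)|=n\,d^n\,\frac{(k-1)!\,(l-1)!}{n!}=\frac{d^n}{\Gamma_n}.
\]
The polynomial $f$ has a $k$-fold root at $0$, and $g$ has an $l$-fold root at $d$. Since $k+l>n$, every matching pairs a copy of $0$ with a copy of $d$. So $d(f,g)\ge d$, and the upper bound just proved gives equality.
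\end{proof}

Since $2^{n-1}/n\le\Gamma_n\le2^{n-1}$, we have $\sup_n\Gamma_n^{1/n}=2$. This completes the proof of Theorem \ref{thm:poly}.

\chapter{Connections and Extensions}\label{ch:ext}
\epi{The order and connection of ideas is the same as the order and connection of things.}{Spinoza, \emph{Ethics}}

\section{Small perturbations}

When $A$ and $B$ are close, the paths that visit every level dominate. Counting them connects the matrix problem to the polynomial one.

\begin{proof}[Proof of Theorem \ref{thm:local}]
For the upper bound, scale so that $M=1$, assume $d=d(A,B)>0$, and apply Lemma \ref{lem:reduce}. By \eqref{eq:entries}, $S=\Lambda+N$, where $\Lambda$ multiplies the entry $(i,j)$ by $x_i-y_j$ and $N$ strictly raises the level. Hence
\[
S^{-1}=\sum_{r=0}^{n-1}(-\Lambda^{-1}N)^r\Lambda^{-1}.
\]
Since $d\le2$, the terms with $r\le n-2$ have total norm $O_n(d^{1-n})$.

The last term sends the entry $(1,1)$ to the entry $(k,l)$ and annihilates all the others. Its coefficient is a sum over the $\binom{n-1}{k-1}$ monotone lattice paths between these two entries. Each path contributes, up to sign, a product of $n-1$ entries of $P$ or $Q$ and $n$ factors $(x_i-y_j)^{-1}$. So this term has norm at most $\Gamma_nd^{-n}$.

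It follows that $d^n\le(\Gamma_n+O_n(d))\|A-B\|$. By Theorem \ref{thm:frob}, $d\to0$ uniformly as $\|A-B\|\to0$.

For the lower bound, let $A$ and $B$ be the companion matrices of the polynomials in Construction \ref{con:pair}. By Lemma \ref{lem:pair}, $d(A,B)=d$ and $\|A-B\|=d^n/\Gamma_n$. As $d\to0$, both matrices tend to a nilpotent Jordan block, so $M\to1$.
\end{proof}

\section{Arbitrary operator norms}

The two sides of a cut need not carry the same inner product. We give each side its own, using Rota's renorming \cite{Rot60}.

\begin{proof}[Proof of Theorem \ref{thm:norms}]
Write $\|\cdot\|_*$ also for the underlying vector norm. By John's theorem \cite{Joh48}, there is a Hermitian norm $|\cdot|$ with $\|z\|_*\le|z|\le\sqrt n\,\|z\|_*$. Fix $a>\|A\|_*$ and $b>\|B\|_*$, and put $\theta=\sqrt{1+1/n}$ and $K=\sqrt{n(n+1)}$. Define
\[
|z|_A^2=\sum_{r\ge0}\frac{|A^rz|^2}{(\theta a)^{2r}},\qquad
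|z|_B^2=\sum_{r\ge0}\frac{|B^rz|^2}{(\theta b)^{2r}} .
\]
Both are Hermitian norms lying between $\|\cdot\|_*$ and $K\|\cdot\|_*$. Moreover $|Az|_A\le\theta a|z|_A$ and $|Bz|_B\le\theta b|z|_B$.

Assume $d=d(A,B)>0$, and take $\mathcal I,\mathcal J$ from Lemma \ref{lem:hall}, of sizes $k,l$. Let $G$ be an $A$-invariant subspace of dimension $n-k$ carrying the eigenvalues outside $\mathcal I$. Let $H$ be a $B$-invariant subspace of dimension $l$ carrying those in $\mathcal J$. Give $H$ the norm $|\cdot|_B$, and give $\C^n/G$ the quotient norm of $|\cdot|_A$. Let $\pi$ be the quotient map, $P$ the operator induced by $A$ on $\C^n/G$, $Q=B|_H$ and $Z=\pi|_H$.

Since $\dim H>\dim G$, some nonzero $z\in H$ is orthogonal to $G$ with respect to $|\cdot|_A$. The quotient norm of $Zz$ is then $|z|_A\ge|z|_B/K$, so $\|Z\|_F\ge1/K$. The map $PZ-ZQ=\pi(A-B)|_H$ has operator norm at most $K\|A-B\|_*$ and rank at most $(n+1)/2$. Lemma \ref{lem:sepF} gives
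\[
d^n\le\theta^{n-1}K^2\sqrt{(n+1)/2}\ (a+b)^{n-1}\|A-B\|_* .
\]
Use $\theta^{n-1}\le\sqrt e$, and let $a$ and $b$ decrease to $\|A\|_*$ and $\|B\|_*$.
\end{proof}

\chapter*{Summary of Results and Questions}
\addcontentsline{toc}{chapter}{Summary of Results and Questions}

The table lists the constants obtained. In the matrix rows, the constant multiplies $(2M)^{1-1/n}\|A-B\|^{1/n}$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
Setting & Best constant & Theorem\\
\hline
Spectral norm, $n\ge n_0$ & exactly $1$ & \ref{thm:main}\\
Spectral norm, every $n$ & between $1$ and $\lceil n/2\rceil^{1/(2n)}$ & \ref{thm:frob}\\
Polynomials of degree $n$ & exactly $\Gamma_n^{1/n}$ & \ref{thm:poly}\\
Small perturbations, $n\ge2$ & exactly $(\Gamma_n/2^{n-1})^{1/n}$ & \ref{thm:local}\\
Any operator norm & $1+O(\log n/n)$ & \ref{thm:norms}\\
\hline
\end{tabular}
\end{center}

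Two points remain open. One is the exact value of $c_n$ in the finitely many orders $3\le n<n_0$. The other is whether $2M$ can be replaced by $\|A\|+\|B\|$ in Theorem \ref{thm:main}, as it can in Theorem \ref{thm:frob}. By Lemma \ref{lem:reduce}, both would be settled by the following spectral norm version of Lemma \ref{lem:sepF}.

\begin{conjecture}
For all $P\in\C^{k\times k}$ and $Q\in\C^{l\times l}$ with disjoint spectra,
\[
\kappa(P,Q)\le\frac{(\|P\|+\|Q\|)^{k+l-2}}{\Delta(P,Q)^{k+l-1}} .
\]
\end{conjecture}

\end{document}
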